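\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ds}{\displaystyle}
\newcommand{\col}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{Multispecies juggling with several jugglers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We introduce a Markov chain in which several jugglers exchange balls
  of different weights. It contains both the multispecies juggling
  chain and the several jugglers chain of Ayyer, Bouttier, Corteel,
  Linusson and Nunzi. With a free sequence of parameters for each
  species and one more parameter for each juggler, we obtain a product
  formula for the stationary distribution and a closed form for its
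  normalisation factor. For the original several jugglers chain, this
  factor turns out to be a generalised Stirling number. We then give
  every juggler arbitrary parameters for every species, and prove that
  no other product formula arises. Lastly we allow unbounded heights
  and infinitely many balls, and find the exact condition for positive
  recurrence. This answers the four questions raised by these authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

An irreversible Markov chain seldom has a stationary distribution that
can be written down. Among the exceptions are some of the basic models
of nonequilibrium statistical physics, such as the zero-range process
\cite{EH} and the multispecies exclusion process on a ring
\cite{FM}. Once such a model is solved, one asks how much more it can
bear: more species, inhomogeneous rates, or several particles on a
site. Recent examples can be found in \cite{AMW,AK}.

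Random juggling has developed along the same lines. Warrington
\cite{Warrington} solved the chain in which a single juggler throws
identical balls uniformly at random. Nonuniform throws were studied in
\cite{LV,ELV}, and in \cite{ABCN} the probability of a throw was
allowed to be any function of its rank among the available heights.
Ayyer, Bouttier, Corteel, Linusson and Nunzi \cite{ABCLN} then went in
two separate directions. Their main result is a product formula for
the Multispecies Juggling Markov Chain (MSJMC), which has one juggler
and one sequence of parameters shared by all the species. They also
solved a chain with several jugglers, which has one species and no
parameter. They ended by asking for the normalisation factor of the
second chain, for a multiparameter version of it, for a multispecies
version of it, and for infinite versions of the MSJMC. The later works
of Knutson \cite{Knutson} and of Ayyer and Linusson \cite{AL} treat
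related chains, some of them infinite, in which a single juggler runs
backwards in time. As far as we know, the four questions have remained
open.

In this paper we answer them by means of a single model.
Theorem~\ref{thm:main} gives its stationary distribution and its
normalisation factor, and contains both product formulas of
\cite{ABCLN} just mentioned. Even for one juggler it is more general
than the formula for the MSJMC, since each species has its own
parameters. One might hope for a product formula when every juggler
has unrelated parameters for every species.
Theorem~\ref{thm:converse} shows that this hope fails, and that the
formulas of Theorem~\ref{thm:main} are the only ones. For the basic
version of the chain, it gives a necessary and sufficient condition on
the parameters. The infinite models are solved in
Theorem~\ref{thm:inf}.

We proceed as follows. Section~\ref{sec:def} defines the chain and
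states the product formula, which is proved in
Section~\ref{sec:exchange}. In Section~\ref{sec:uniform} we specialise
it to the several jugglers chain of \cite{ABCLN}.
Section~\ref{sec:converse} deals with arbitrary parameters and
Section~\ref{sec:inf} with infinite state spaces. Some remaining
questions are collected in Section~\ref{sec:open}.

\begin{rem}
  The proofs in \cite{ABCLN} go through enriched chains and lumping.
  We instead cut a throw into moves on two neighbouring letters, each
  of which carries a product measure to the same measure with two
  parameters exchanged. This approach has several precedents. For one
  juggler our moves are Metropolis updates, so that a throw is a
  systematic scan of the kind studied by Diaconis and Ram \cite{DR}
  for the Mallows measure. Knutson \cite{Knutson} also cuts his
  transitions into single coin flips, and Ayyer and Linusson \cite{AL}
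  noticed that partial bumping paths preserve the stationary
  distribution. Markov operators that exchange two parameters are a
  tool of integrable probability, see \cite{BP,PS}.
\end{rem}

%________________________________________________

\section{Several jugglers and several species}
\label{sec:model}

\subsection{Definition and stationary distribution}
\label{sec:def}

Fix a number $T\geq 2$ of species, a number $c\geq 1$ of jugglers and
a number $r\geq 2$ of rows. Let $n_1,\ldots,n_T$ be nonnegative
integers with sum $n=rc$. As in \cite{ABCLN}, $St_{n_1,\ldots,n_T}$
denotes the set of words $w=w_1\cdots w_n$ with $n_t$ letters equal to
$t$ for each $t$, and smaller letters stand for heavier balls. One may
think of the letter $T$ as an empty cell.

We cut $w$ into $r$ rows of length $c$. The first one is the
\emph{bottom row}, and consists of the balls that the jugglers have in
hand. The last one is the \emph{top row}. Position $i$ lies in the
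\emph{column} $\col{i}\in\{1,\ldots,c\}$ congruent to $i$ modulo $c$,
and the balls in column $j$ are heading for juggler $j$.

Informally, one step goes as follows. The jugglers $c,c-1,\ldots,1$
throw in turn. The ball of juggler $j$ may take the place of a lighter
ball in flight, which then moves further to the right and may do the
same, until some ball reaches cell $j$ of a new top row. When everyone
has thrown, the bottom row is gone and the new top row is complete.
Its balls may then be passed between the columns.

We now make this precise. At the turn of juggler $j$, the current word
$w$ consists of the $j$ balls still in hand, the $n-c$ balls in
flight, and the $c-j$ balls already in the new top row. A
\emph{bumping sequence} for juggler $j$ is a sequence
\[
  j=a(1)<a(2)<\cdots<a(k)=j+n-c+1
  \quad\text{with}\quad w_{a(1)}<\cdots<w_{a(k-1)}.
\]
It transforms $w$ into the word $w^a$ given by
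\begin{equation}
  \label{eq:update}
  w^a_i=
  \begin{cases}
    w_{a(\ell-1)} & \text{if $i=a(\ell)-1$ with $2\leq\ell\leq k$,}\\
    w_{i+1} & \text{for the other $i$ with $j\leq i\leq j+n-c$,}\\
    w_i & \text{if $i<j$ or $i>j+n-c$.}
  \end{cases}
\end{equation}
For each juggler $j$ and each type $t$, we take a sequence
$z^{j,t}_1,z^{j,t}_2,\ldots$ of positive numbers, and we put
\begin{gather*}
  Y_j(t,m)=z^{j,t}_1+\cdots+z^{j,t}_m,\\
  J_w(i,t)=1+\#\{i'\geq i \mid w_{i'}>t\},\qquad E_w(i)=J_w(i,w_i).
\end{gather*}
The bumping sequence $a$ has probability
$\prod_{\ell=2}^k Q_{w,a}(\ell)$ where, with $t=w_{a(\ell-1)}$,
\begin{equation}
  \label{eq:Q}
  Q_{w,a}(\ell)=\frac{1}{Y_j\big(t,J_w(a(\ell-1),t)\big)}\times
  \begin{cases}
    z^{j,t}_{J_w(a(\ell),t)} & \text{if $\ell<k$,}\\[2pt]
    Y_j\big(t,J_w(a(k),t)\big) & \text{if $\ell=k$.}
  \end{cases}
\end{equation}
In words, a moving ball of type $t$ gives the ranks $2,3,\ldots$ to
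the lighter balls on its right, starting from the right end, and picks
rank $m$ with probability proportional to $z^{j,t}_m$. If it picks
rank $1$, or a ball of the new top row, then it goes to cell $j$ of
that row and the throw ends. We denote by $P_j$ the transition matrix
of this throw.

A \emph{passing rule} is a stochastic matrix $\Gamma$ indexed by the
words of length $c$, with positive diagonal, such that
$\Gamma_{\tau,\tau'}=0$ unless $\tau'$ is a rearrangement of $\tau$.
We let it act on the top row. The \emph{multispecies several jugglers
  chain} is the Markov chain on $St_{n_1,\ldots,n_T}$ with transition
matrix
\begin{equation}
  \label{eq:P}
  P=P_cP_{c-1}\cdots P_1\,\Gamma.
\end{equation}
We say that there is \emph{no passing} if $\Gamma$ is the identity.

\begin{exmp}
  Take $c=2$ and the state $13\,21\,32$. Juggler $2$ holds a $3$,
  which can only go to the new top row, and this gives $121323$. If
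  juggler $1$ now uses the bumping sequence $(1,2,4,6)$, the word
  becomes $11\,22\,33$. The probability of this throw is
  $z^{1,1}_5/Y_1(1,5)\times z^{1,2}_3/Y_1(2,3)$.
\end{exmp}

We call the parameters \emph{balanced} if there are numbers $z^t_m>0$
and $u_j\geq 0$ such that
\begin{equation}
  \label{eq:balanced}
  Y_j(t,m)=y^t_m+u_j\,\delta_{t,1},
  \qquad\text{where } y^t_m=z^t_1+\cdots+z^t_m.
\end{equation}
Thus each species has an arbitrary sequence of parameters, and $u_j$
measures how much juggler $j$ favours the highest throw for the
heaviest balls. For balanced parameters, we define the \emph{weight}
of a word of any length by
\begin{equation}
  \label{eq:W}
  W(w)=\prod_i Y_{\col{i}}\big(w_i,E_w(i)\big).
\end{equation}
A passing rule is \emph{compatible} if $W\Gamma=W$ on the words of
length $c$. The identity is compatible. So is \emph{free passing}, in
which the top row is replaced by a rearrangement $\tau'$ of it with
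probability proportional to $W(\tau')$.

We can now state our main result. Write $N_t=n_{t+1}+\cdots+n_T$, and
let $h_\ell$ be the complete homogeneous symmetric polynomial of
degree $\ell$.

\begin{thm}
  \label{thm:main}
  Suppose that the parameters are balanced and that the passing rule
  is compatible. Then the chain is irreducible and aperiodic, and the
  stationary probability of $w\in St_{n_1,\ldots,n_T}$ is
  \begin{equation}
    \label{eq:pi}
    \pi(w)=\frac{1}{Z}
    \prod_{i:\,w_i=1}\big(y^1_{E_w(i)}+u_{\col{i}}\big)
    \prod_{i:\,w_i>1} y^{w_i}_{E_w(i)}.
  \end{equation}
  The normalisation factor is
  \begin{equation}
    \label{eq:Z}
    Z=\left(\sum_{m=1}^{N_1+1}
      \frac{\prod_{j=1}^c (y^1_m+u_j)^r}
      {\prod_{m'\neq m}(y^1_m-y^1_{m'})}\right)
    \prod_{t=2}^T h_{n_t}(y^t_1,\ldots,y^t_{N_t+1}),
  \end{equation}
  where $m'$ runs from $1$ to $N_1+1$.
\end{thm}

The first factor in \eqref{eq:Z} is a factorial Schur function of one
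row \cite{Macdonald}. It reduces to
$h_{n_1}(y^1_1,\ldots,y^1_{N_1+1})$ when all the $u_j$ vanish. If
$c=1$, $u_1=0$ and $z^t_m=z_m$ for all $t$, our chain is the MSJMC and
Theorem~\ref{thm:main} is the main theorem of \cite{ABCLN}.

\begin{exmp}
  \label{ex:matrix}
  Take $T=r=c=n_1=n_2=2$ and no passing. Write $z_m=z^1_m$,
  $f_m=y^1_m+u_1$ and $f'_m=y^1_m+u_2$. With the states listed as
  $1122$, $1212$, $1221$, $2112$, $2121$, $2211$, we find
  \[
    \renewcommand{\arraystretch}{1.5}
    P=\begin{pmatrix}
      \frac{z_3(z_2+z_3)}{f_3f'_3} & \frac{z_3f_2}{f_3f'_3} &
      \frac{z_3f'_1}{f_3f'_3} & \frac{z_2f_2}{f_3f'_3} &
      \frac{z_2f'_1}{f_3f'_3} & \frac{f_1f'_1}{f_3f'_3}\\
      \frac{z_3}{f_3} & \frac{f_2}{f_3} & 0 & 0 & 0 & 0\\
      \frac{z_3}{f_3} & 0 & 0 & \frac{f_2}{f_3} & 0 & 0\\
      \frac{z_2}{f'_2} & 0 & \frac{f'_1}{f'_2} & 0 & 0 & 0\\
      \frac{z_2}{f'_2} & 0 & 0 & 0 & \frac{f'_1}{f'_2} & 0\\
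      1 & 0 & 0 & 0 & 0 & 0
    \end{pmatrix}.
  \]
  The row vector
  $(f_3f'_3,\,f_3f_2,\,f_3f'_1,\,f_2f'_2,\,f'_1f'_2,\,f_1f'_1)$ is
  fixed by $P$, in agreement with \eqref{eq:pi}.
\end{exmp}

\subsection{The exchange relation}
\label{sec:exchange}

For a juggler $j$ and a position $i<n$, we define a stochastic matrix
$R^j_i$ that acts on the letters $w_i$ and $w_{i+1}$. Let $t=w_i$ and
$m=E_w(i)$. If $t\geq w_{i+1}$, the two letters are swapped. If
$t<w_{i+1}$, so that $m\geq 2$, they are swapped with probability
$Y_j(t,m-1)/Y_j(t,m)$ and stay in place with probability
$z^{j,t}_m/Y_j(t,m)$.

\begin{lem}
  \label{lem:scan}
  We have $P_j=R^j_jR^j_{j+1}\cdots R^j_{j+n-c-1}$.
\end{lem}

\begin{proof}
  Apply the product to a word $w$. When $R^j_i$ is about to act, call
  the letter in position $i$ the moving ball, and let $t$ be its type.
  The letters on its right are still those of $w$. It moves past
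  $w_{i+1}$ with probability
  \[
    \frac{Y_j(t,J_w(i+2,t))}{Y_j(t,J_w(i+1,t))},
  \]
  which is $1$ if $w_{i+1}\leq t$. Otherwise it stays in position $i$,
  and the lighter ball $w_{i+1}$ becomes the moving ball. The initial
  positions of the successive moving balls, followed by $j+n-c+1$,
  thus form a bumping sequence $a$, and the final word is $w^a$.

  By telescoping, a ball of type $t$ that starts moving at $a(\ell-1)$
  reaches $a(\ell)-1$ with probability
  $Y_j(t,J_w(a(\ell),t))/Y_j(t,J_w(a(\ell-1),t))$. This is
  \eqref{eq:Q} for $\ell=k$. For $\ell<k$ we must multiply by the
  probability of stopping there, namely $z^{j,t}_m/Y_j(t,m)$ with
  $m=J_w(a(\ell),t)$, and we again get \eqref{eq:Q}.
\end{proof}

The idea is now to let the parameter of a juggler travel along with
the moving ball. For any sequence $\sigma\in\{1,\ldots,c\}^n$, put
\[
  W_\sigma(w)=\prod_{i=1}^n Y_{\sigma_i}\big(w_i,E_w(i)\big).
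\]

\begin{lem}[Exchange relation]
  \label{lem:exchange}
  Suppose that the parameters are balanced, and let $\sigma'$ be
  obtained from $\sigma$ by swapping $\sigma_i$ and $\sigma_{i+1}$.
  Then $W_\sigma R^{\sigma_i}_i=W_{\sigma'}$.
\end{lem}

\begin{proof}
  Write $j=\sigma_i$ and $j'=\sigma_{i+1}$. Swapping $w_i$ and
  $w_{i+1}$ does not change $E_w$ at any other position, so only the
  factors at $i$ and $i+1$ matter. If $w_i=w_{i+1}$, then
  $E_w(i)=E_w(i+1)$. In this case $W_\sigma(w)=W_{\sigma'}(w)$, and
  $w$ is its own only predecessor.

  Otherwise, consider the two words that have $st$ and $ts$ in these
  positions, where $s<t$, and that agree elsewhere. The letter $t$ has
  the same value of $E$ in both words. Since $t\geq 2$, its factor
  does not depend on the juggler, and we may ignore it. The letter $s$
  has $E=m$ in the first word and $E=m-1$ in the second, for some
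  $m\geq 2$. Under $W_\sigma$ the two words therefore have weights
  $Y_j(s,m)$ and $Y_{j'}(s,m-1)$. After $R^j_i$ has acted, the weights
  are
  \[
    z^s_m+Y_{j'}(s,m-1)=Y_{j'}(s,m)\qquad\text{and}\qquad Y_j(s,m-1),
  \]
  which are their weights under $W_{\sigma'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $0\leq j\leq c$, let $\sigma^{(j)}$ consist of $1,\ldots,j$,
  then $r-1$ copies of $1,\ldots,c$, then $j+1,\ldots,c$. Moving the
  entry $j$ of $\sigma^{(j)}$ from position $j$ to position $j+n-c$
  produces $\sigma^{(j-1)}$. Hence Lemmas~\ref{lem:scan} and
  \ref{lem:exchange} give $W_{\sigma^{(j)}}P_j=W_{\sigma^{(j-1)}}$.
  Since $W_{\sigma^{(c)}}=W_{\sigma^{(0)}}=W$, we obtain
  $WP_c\cdots P_1=W$. The weight of a word with top row $\tau$ is
  $W(\tau)$ times a factor that does not change when $\tau$ is
  rearranged, so a compatible passing rule preserves $W$ as well. Thus
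  $WP=W$.

  We turn to irreducibility. With positive probability nothing is
  bumped and nothing is passed, and then the rows are just rotated.
  Take two different letters in different rows, and rotate until the
  heavier one is in the bottom row. With positive probability it then
  bumps the lighter one, and no other bump occurs. Further rotations
  lead to the original word with the two letters exchanged. As
  $r\geq 2$, the transpositions of positions in different rows
  generate all permutations, so the chain is irreducible. It is
  aperiodic because $\Gamma$ and every $R^j_i$ fix the word
  $1^{n_1}\cdots T^{n_T}$ with positive probability.

  It remains to compute $Z$. A state is specified by saying, for each
  $t$, how the letters $t$ are interleaved with the lighter letters.
  These choices are independent, and the factors of the letters $t$
  depend only on the choice made for $t$. For $t\geq 2$, the values of
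  $E$ at the letters $t$ form an arbitrary weakly decreasing sequence
  in $\{1,\ldots,N_t+1\}$. This gives the factor
  $h_{n_t}(y^t_1,\ldots,y^t_{N_t+1})$.

  For $t=1$, write $y_m=y^1_m$. Let $S_i(k)$ be the total weight of
  the $1$'s in positions $i,\ldots,n$, summed over all ways of placing
  them so that exactly $k$ of these positions hold lighter letters.
  According to whether position $i$ holds a $1$ or not,
  \begin{equation}
    \label{eq:rec}
    S_i(k)=(y_{k+1}+u_{\col{i}})\,S_{i+1}(k)+S_{i+1}(k-1),
  \end{equation}
  with $S_{n+1}(k)=\delta_{k,0}$ and $S_i(-1)=0$. The divided
  differences
  \[
    \sum_{m=1}^{k+1}
    \frac{\prod_{i'=i}^n (y_m+u_{\col{i'}})}
    {\prod_{m'\leq k+1,\;m'\neq m}(y_m-y_{m'})}
  \]
  have the same boundary values. They also satisfy \eqref{eq:rec}, as
  one sees by writing
  $y_m+u_{\col{i}}=(y_{k+1}+u_{\col{i}})+(y_m-y_{k+1})$. So they are
  equal to $S_i(k)$, and $S_1(N_1)$ is the first factor of
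  \eqref{eq:Z}.
\end{proof}

\begin{rem}
  Suppose that, before the throws, the bottom row of a state $\tau x$
  is replaced by an arbitrary word $\tau'$ of length $c$, chosen with
  probability proportional to $W(\tau'x)$. This preserves $W$ on
  $\{1,\ldots,T\}^n$, so $W$ is invariant for the resulting chain.
  This extends the multispecies add-drop model of \cite{ABCLN} to
  several jugglers. The original model has $c=1$ and $u_1=0$, and
  $z^t_m$ is $z_m$ times the activity of type $t$.
\end{rem}

\subsection{Uniform throws}
\label{sec:uniform}

In the several jugglers chain of \cite[Section 4]{ABCLN}, $\ell$
identical balls occupy distinct cells of an $r\times c$ array. At each
step the bottom row is removed, an empty row is added on top, and the
balls that were caught are put on a uniformly chosen set of free
cells. Let $A_i$ be the number of balls in the $i$'th row from the
top, let $A_{<i}=A_1+\cdots+A_{i-1}$, and write
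$(x)_k=x(x-1)\cdots(x-k+1)$. The stationary probability found there is
\begin{equation}
  \label{eq:old}
  \frac{1}{Z_{r\times c,\ell}}\prod_{i=1}^r (ci-A_{<i})_{A_i},
\end{equation}
with $Z_{r\times c,\ell}$ left undetermined. The generalised Stirling
numbers $S_{c,c}(a,b)$ of Blasiak, Penson and Solomon \cite{BPS} are
defined by $((x)_c)^a=\sum_b S_{c,c}(a,b)\,(x)_b$, that is,
\begin{equation}
  \label{eq:stirling}
  S_{c,c}(a,b)=\frac{1}{b!}\sum_{p=c}^{b}(-1)^{b-p}\binom{b}{p}
  \big((p)_c\big)^a.
\end{equation}

\begin{cor}
  \label{cor:uniform}
  Take $T=2$, $n_1=\ell$, $z^t_m=1$, $u_j=j-1$ and free passing. Then
  our chain is the several jugglers chain, and $W$ is the product in
  \eqref{eq:old}. Moreover, with $N=rc-\ell$,
  \[
    Z_{r\times c,\ell}
    =\frac{1}{N!}\sum_{k=0}^N(-1)^{N-k}\binom{N}{k}\big((k+c)_c\big)^r
    =S_{c,c}(r+1,N+c).
  \]
\end{cor}

\begin{proof}
  Here the $1$'s are the balls and the $2$'s are the empty cells. Let
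  $H_i$ be the number of empty cells in the top $i$ rows. A ball in
  column $j$ of the $i$'th row from the top has weight
  $E+j-1=H_i+1+b$, where $b$ is the number of balls on its left in
  that row. The row therefore has weight $(H_i+A_i)_{A_i}$, and
  $H_i+A_i=ci-A_{<i}$. This identifies $W$, and shows that free
  passing is a uniform shuffle of the top row.

  Suppose that juggler $j$ throws a ball when $k$ of the $c-j$ letters
  of the new top row are $2$'s. Each empty cell in flight has weight
  $1$, and the new top row has weight $Y_j(1,k+1)=k+j$. That row has
  received $c-j-k$ balls so far, so $k+j$ is also the number of its
  cells that would still be free if the balls were thrown one by one
  to uniform free cells. Both procedures thus fill the old rows with
  the same law, and both leave the remaining balls uniformly
  distributed in the top row.

  The first expression for $Z_{r\times c,\ell}$ is \eqref{eq:Z} with
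  $m=k+1$. The second follows from \eqref{eq:stirling} with $p=k+c$,
  since $\binom{N+c}{k+c}(k+c)_c/(N+c)!=\binom{N}{k}/N!$.
\end{proof}

For instance, the weights in Example~\ref{ex:matrix} become
$(12,6,6,6,6,2)$, and their sum is $38=S_{2,2}(3,4)$.

%________________________________________________

\section{Arbitrary parameters}
\label{sec:converse}

In Theorem~\ref{thm:main}, the jugglers differ only through one
parameter for one species. We now show that this restriction cannot be
avoided. Fix $T$, $c$, arbitrary positive parameters $z^{j,t}_m$ and
an arbitrary passing rule. We say that the chain \emph{has a product
  formula} if there are positive numbers $\phi_j(t,m)$ such that
\begin{equation}
  \label{eq:Phi}
  \Phi(w)=\prod_i\phi_{\col{i}}\big(w_i,E_w(i)\big)
\end{equation}
is an invariant measure on $St_{n_1,\ldots,n_T}$ for every $r\geq 2$
and all $n_1,\ldots,n_T\geq 0$ with sum $rc$. No relation between the
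$\phi_j(t,m)$ and the parameters is assumed.

\begin{thm}
  \label{thm:converse}
  \begin{enumerate}[(i)]
  \item For any passing rule, if the chain has a product formula
    $\Phi$, then there are numbers $z^t_m>0$ and $u_j\geq 0$ such that
    $\Phi$ is proportional to \eqref{eq:pi} on every state space.
  \item The chain with no passing has a product formula if and only if
    the $c$ sequences $(z^{j,1}_m)_{m\geq 2}$ are proportional to each
    other and, for each $1<t<T$, the $c$ sequences
    $(z^{j,t}_m)_{m\geq 1}$ are proportional to each other.
  \end{enumerate}
\end{thm}

The chain does not change if a sequence $(z^{j,t}_m)_{m\geq 1}$ is
multiplied by a constant, and it does not depend on the $z^{j,T}_m$.
Up to these changes, the condition in (ii) says that the parameters
are balanced. Its sufficiency is therefore Theorem~\ref{thm:main}.

For the rest of the theorem, we look at the states whose top row is
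almost full of $1$'s, since these have few predecessors. The next
lemma extracts a local relation from their balance equations. In it,
$D$ is the set $\{1,\ldots,c\}$ or, when there is no passing, any
nonempty subset of it.

\begin{lem}
  \label{lem:local}
  Suppose that \eqref{eq:Phi} is a product formula. Then, for $t<T$
  and $m\geq 1$,
  \begin{equation}
    \label{eq:full}
    \prod_{j=1}^c\frac{\phi_j(t,m)}{\phi_j(t,1)}
    =\prod_{j=1}^c\frac{Y_j(t,m)}{Y_j(t,1)}.
  \end{equation}
  Moreover, there are constants $C_1,\ldots,C_c>0$ with the following
  property. For $2\leq t\leq T$, put
  \begin{equation}
    \label{eq:zeta}
    \zeta_t(m,e)=\sum_{k\in D}C_k\,z^{k,1}_{m+1}\,
    \frac{Y_k(t,1)}{Y_k(t,e)}.
  \end{equation}
  Then there are positive numbers $g_b$, $b\in\mathbb{Z}/c\mathbb{Z}$,
  depending on $t$ and $D$, such that
  \begin{equation}
    \label{eq:local}
    g_{1-j-m}\,\phi_j(1,m+1)-g_{2-j-m}\,\phi_j(1,m)
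    =\zeta_t(m,e)\,\phi_j(t,e)
  \end{equation}
  for all $j$ and all $1\leq e\leq m$, where we require $e=1$ if
  $t=T$.
\end{lem}

\begin{proof}
  Throughout, $x$ is a word whose length is a positive multiple of
  $c$. Suppose first that $x$ has only letters $t$ and $T$, with $m-1$
  letters $T$. A bump would send a $T$ to the top row, so the only
  predecessor of $xt^c$ is $t^cx$. The probability of this transition
  is $\prod_j Y_j(t,1)/Y_j(t,m)$. As
  $\Phi(xt^c)=\Phi(x)\prod_j\phi_j(t,1)$ and
  $\Phi(t^cx)=\Phi(x)\prod_j\phi_j(t,m)$, we get \eqref{eq:full}.

  Now fix $t\geq 2$ and a word $v$ of length $H\geq 0$ with letters in
  $\{t,T\}$. Let $x$ be obtained by inserting $1$'s into $v$, and let
  $I$ be the set of positions of these $1$'s. For $i\in I$, put
  \[
    m_i=E_x(i),\quad e_i=J_x(i,t),\quad
    f_i=\phi_{\col{i}}(1,m_i),\quad f_i^+=\phi_{\col{i}}(1,m_i+1).
  \]
  We add up the balance equations of the states $x\tau_k$ for
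  $k\in D$, where $\tau_k=1^{k-1}\,t\,1^{c-k}$. By the choice of $D$,
  passing does not affect the total flow into these states, so we may
  ignore it. If the throws lead to $x\tau_k$, then every juggler other
  than $k$ has sent a $1$ directly to the top row. Juggler $k$ has
  either done the same with a $t$, or thrown a $1$ that bumped a $t$
  directly to the top row. The predecessors are thus $\tau_kx$ and the
  words $1^cx^{(p)}$ for $p\in I$, where $x^{(p)}$ is $x$ with $x_p$
  replaced by $t$.

  The letters of $v$ have the same columns and the same values of $E$
  in all these words, because $t$ is not lighter than any of them. We
  cancel their common factor. The states $x\tau_k$ then have total
  weight $\beta\prod_I f_i^+$, where
  $\beta=\sum_{k\in D}\Phi(\tau_k)>0$. The flow from the words
  $\tau_kx$ is $\alpha\prod_I f_i$, where $\alpha$ depends on $x$ only
  through $v$. The word $1^cx^{(p)}$ has weight
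  \[
    \prod_{j=1}^c\phi_j(1,H+2)\times\phi_{\col{p}}(t,e_p)
    \prod_{i\in I,\,i<p}f_i^+\prod_{i\in I,\,i>p}f_i,
  \]
  and it goes to $x\tau_k$ with probability
  \[
    \prod_{j>k}\frac{Y_j(1,1)}{Y_j(1,H+2)}\times
    \frac{z^{k,1}_{m_p+1}}{Y_k(1,H+2)}\,\frac{Y_k(t,1)}{Y_k(t,e_p)}
    \times\prod_{j<k}\frac{Y_j(1,2)}{Y_j(1,H+2)}.
  \]
  Put
  $C_k=\prod_{j<k}Y_j(1,2)\prod_{j>k}Y_j(1,1)
  \prod_j\big(\phi_j(1,1)/Y_j(1,1)\big)$.
  By \eqref{eq:full}, the balance equation becomes
  \begin{equation}
    \label{eq:balance}
    \beta\prod_{i\in I}f_i^+=\alpha\prod_{i\in I}f_i
    +\sum_{p\in I}\zeta_t(m_p,e_p)\,\phi_{\col{p}}(t,e_p)
    \prod_{i\in I,\,i<p}f_i^+\prod_{i\in I,\,i>p}f_i.
  \end{equation}

  This equation can be read as follows. Start with $g=\beta$ and go
  through $x$ from right to left. A letter of $v$ leaves $g$
  unchanged, and a $1$ in position $p$ applies the invertible affine
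  map
  \[
    g\longmapsto
    \big(g\,f_p^+-\zeta_t(m_p,e_p)\,\phi_{\col{p}}(t,e_p)\big)/f_p.
  \]
  Then \eqref{eq:balance} says that the final value is $\alpha$, for
  every $x$.

  We claim that, for fixed $v$, the value reached after reading a
  suffix $s$ of $x$ depends only on the number $b$ of $1$'s in $s$,
  taken modulo $c$. To see this, let $v'$ be the prefix of $v$ that is
  missing from $s$, and complete $s$ to the word $1^dv's$, where
  $1\leq d\leq c$ and $d+H+b\equiv 0\pmod c$. Reading $v'$ changes
  nothing. Reading $1^d$ applies an invertible map that depends only
  on $v$ and $d$, and the result must be $\alpha$. This proves the
  claim, and we call the value $g_b$.

  If a $1$ lies in column $j$ and has $m-1$ letters of $v$ on its
  right, then the number of $1$'s on its right is congruent to
  $1-j-m$. Any $j$ and any $m\leq H+1$ can occur. We thus obtain
  \eqref{eq:local}, with $e-1$ equal to the number of letters larger
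  than $t$ among the last $m-1$ letters of $v$. The equations with
  $m=e=1$, together with $g_0=\beta$, determine all the $g_b$, which
  are therefore independent of $v$. They also show that $g_{b+1}>0$
  implies $g_b>0$, so all the $g_b$ are positive. Finally, the choice
  $v=t^{m-e}T^{e-1}$ gives any prescribed pair $(m,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  (i) Dividing all the $\phi_j(t,m)$ by $\phi_j(T,1)$ changes $\Phi$
  by a constant on each state space, so we may assume that
  $\phi_j(T,1)=1$. We apply Lemma~\ref{lem:local} with
  $D=\{1,\ldots,c\}$, and write $g^t_b$ for the numbers attached to
  $t$. Note that $\zeta(m)=\zeta_t(m,1)$ is positive and does not
  depend on $t$.

  Put $\psi_j(m)=g^T_{2-j-m}\,\phi_j(1,m)$. If a $1$ in column $j$ has
  $E=m$ and is the $b$'th $1$ from the right, then
  $b\equiv 2-j-m\pmod c$. Replacing $\phi_j(1,m)$ by $\psi_j(m)$
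  therefore multiplies $\Phi$ by the constant
  $g^T_1\cdots g^T_{n_1}$. For $t=T$, equation \eqref{eq:local} reads
  \[
    \psi_j(m+1)-\psi_j(m)=\zeta(m).
  \]
  Hence $\psi_j(m)=y^1_m+u_j$, where $z^1_1=\min_j\psi_j(1)$,
  $z^1_{m+1}=\zeta(m)$ and $u_j=\psi_j(1)-z^1_1$.

  Now let $1<t<T$ and $\rho_b=g^t_b/g^T_b$. With $e=1$, equation
  \eqref{eq:local} becomes
  \[
    \big(\rho_{1-j-m}-\phi_j(t,1)\big)\,\psi_j(m+1)
    =\big(\rho_{2-j-m}-\phi_j(t,1)\big)\,\psi_j(m).
  \]
  So the right-hand side does not depend on $m$. Its first factor is
  periodic in $m$ and its second factor is strictly increasing, which
  forces the first factor to vanish for all $j$ and $m$. Thus
  $\phi_j(t,1)$ does not depend on $j$. The left-hand side of
  \eqref{eq:local} does not involve $e$, so taking $m=e$ gives
  $\zeta_t(e,e)\,\phi_j(t,e)=\zeta(e)\,\phi_j(t,1)$. It follows that
  $\phi_j(t,e)$ is a number $y^t_e$ independent of $j$. By
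  \eqref{eq:full} it is strictly increasing in $e$, which proves (i).

  (ii) Only necessity remains. By (i), we may assume that
  $\phi_j(t,m)=y^t_m+u_j\delta_{t,1}$ with $y^T_1=1$. We apply
  Lemma~\ref{lem:local} with $D=\{k\}$. For $1<t<T$, the right-hand
  side of \eqref{eq:local} is
  $C_k\,z^{k,1}_{m+1}\,Y_k(t,1)\,y^t_e/Y_k(t,e)$, and it cannot depend
  on $e\leq m$. So $Y_k(t,\cdot)$ is proportional to $y^t$, for every
  $k$.

  For $t=T$, fix $m\geq 1$ and put
  $\varepsilon_b=g_b-C_k\,z^{k,1}_{m+1}/z^1_{m+1}$. Then
  \eqref{eq:local} reads
  \[
    \varepsilon_{1-j-m}\,(y^1_{m+1}+u_j)
    =\varepsilon_{2-j-m}\,(y^1_m+u_j)
    \qquad\text{for all $j$.}
  \]
  As $y^1_{m+1}>y^1_m$, going once around $\mathbb{Z}/c\mathbb{Z}$
  shows that all the $\varepsilon_b$ vanish. Hence
  $z^{k,1}_{m+1}=(g_0/C_k)\,z^1_{m+1}$ for all $m\geq 1$, as required.
\end{proof}

%________________________________________________

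\section{Infinite models}
\label{sec:inf}

We now let $n_T$ be infinite, and possibly $n_1$ too, while
$n_2,\ldots,n_{T-1}$ are positive integers. If $n_1$ is a positive
integer, $St_{n_1,\ldots,n_{T-1},\infty}$ is the set of words
$w_1w_2\cdots$ with $n_t$ letters $t$ for each $t<T$. If $n_1=\infty$,
it is the set of words indexed by $\mathbb{Z}$, taken up to
translation, that have $n_t$ letters $t$ for $1<t<T$, only $1$'s far
to the left and only $T$'s far to the right.

There is no top row any more, so ranks have to be counted from the
left. For each $t<T$, we take a probability distribution
$(\xi^t_k)_{k\geq 0}$ with all $\xi^t_k>0$, and put
\[
  \eta^t_m=\sum_{k\geq m}\xi^t_k,\qquad
  L_w(i)=\#\{i'<i\mid w_{i'}>w_i\}.
\]
A moving ball of type $t<T$ numbers all the lighter balls of the word
$0,1,2,\ldots$ from left to right. If $L$ of them lie on its left, it
takes the place of number $k\geq L$ with probability
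$\xi^t_k/\eta^t_L$, and that ball starts moving. The throw ends when
the moving ball has type $T$. This ball is discarded, and the gap left
by the thrown ball is closed. For $u_j=0$, this is the rule
\eqref{eq:Q} without a top row, with $\xi^t_k$ in place of
$z^t_{N_t+1-k}$.

If $n_1$ is finite, a step of the chain consists in throwing the balls
in positions $c,c-1,\ldots,1$ in turn. If $n_1=\infty$, it consists of
$c$ throws of a $1$ taken far to the left. For $T=2$ and $c=1$, these
are the unbounded and the infinite juggling chains of
\cite[Section 3]{ABCN}.

\begin{thm}
  \label{thm:inf}
  The chain on $St_{n_1,\ldots,n_{T-1},\infty}$ is irreducible and
  aperiodic. It is positive recurrent if and only if
  \begin{equation}
    \label{eq:mean}
    \sum_{k\geq 0}k\,\xi^t_k<\infty\qquad\text{for every $t<T$.}
  \end{equation}
  In that case, its stationary distribution is
  \begin{equation}
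    \label{eq:piinf}
    \pi(w)=\frac{1}{Z}\prod_{i:\,w_i<T}\eta^{w_i}_{L_w(i)},\qquad
    Z=\prod_{t=1}^{T-1}h_{n_t}(\eta^t_0,\eta^t_1,\eta^t_2,\ldots),
  \end{equation}
  where $h_\infty(\eta_0,\eta_1,\ldots)$ stands for
  $\prod_{m\geq 1}(1-\eta_m)^{-1}$.
\end{thm}

\begin{proof}
  We first show that any state $w$ leads to any state $w'$ in every
  large enough number of steps. For this we keep the labels of the
  cells fixed, instead of closing the gaps.

  Let $n_1$ be finite, and take any $k$ such that $w_i=T$ for $i>kc$.
  Match the letters smaller than $T$ in $w$ with equal letters of
  $w'$. When a ball matched with $w'_i$ is caught, throw it to cell
  $kc+i$, which holds a $T$. After $k$ steps the state is $w'$.

  Let $n_1=\infty$. Take $A$ such that $w_i=T$ for $i>A$, and
  translate $w'$ so that $w'_i=1$ for $i\leq A$. Throw a $1$ onto each
  ball of $w$ whose type is strictly between $1$ and $T$, and send
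  these balls to distinct cells where $w'$ has the same type. Then
  throw a $1$ onto each remaining cell where $w'$ has a $1$ and the
  current word has a $T$. This produces $w'$. Translating $w'$ one
  cell further to the right adds one throw, so every large enough
  number of throws can be used.

  Let $W(w)$ be the product in \eqref{eq:piinf}. Since $\eta^t_0=1$,
  only finitely many of its factors differ from $1$. The values of $L$
  at the letters $t$ form an arbitrary multiset of $n_t$ nonnegative
  integers, with finitely many nonzero elements if $n_t=\infty$. These
  multisets can be chosen independently and determine the state, so
  the total mass of $W$ is the stated $Z$. For $1\leq n_t<\infty$ we
  have $h_1\leq h_{n_t}\leq h_1^{n_t}$, and $h_\infty$ is finite if
  and only if $h_1$ is. As
  $\sum_{m\geq 1}\eta^t_m=\sum_k k\,\xi^t_k$, we see that $Z$ is
  finite if and only if \eqref{eq:mean} holds.

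  Next we prove that $WP\leq W$, where $P$ is the transition matrix.
  If $n_1=\infty$, we represent each state by its unique translate
  that is a finite rearrangement of a fixed weakly increasing word.
  Let $R_i$ swap $w_i$ and $w_{i+1}$ surely if $w_i\geq w_{i+1}$, and
  with probability $\eta^t_{L+1}/\eta^t_L$ if $t=w_i<w_{i+1}$, where
  $L=L_w(i)$. In the second case the swap multiplies $W$ by this same
  ratio. So $R_i$ satisfies detailed balance, and $WR_i=W$.

  As in Lemma~\ref{lem:scan}, under the successive $R_i$ a moving ball
  of type $t<T$ stops at the lighter ball number $k$ with probability
  $\xi^t_k/\eta^t_L$. In particular it stops almost surely. Once the
  moving ball is a $T$, it passes the finitely many heavier balls on
  its right, and then the word no longer changes. The matrix of the
  throw from position $j$ is thus the entrywise limit of
  $R_j\cdots R_A$ as $A\to\infty$. If $n_1=\infty$, the matrix of a
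  throw is likewise the limit of $R_{-A}\cdots R_A$. By Fatou's lemma,
  each throw maps $W$ to a measure bounded by $W$, and hence
  $WP\leq W$.

  If $Z<\infty$, then $WP$ and $W$ have the same finite mass, so
  $WP=W$. The chain is then positive recurrent with stationary
  distribution $W/Z$. Conversely, suppose that the chain is positive
  recurrent, with stationary distribution $\pi$. For a state $w'$ and
  a finite set $F$ of states, the convergence theorem gives
  \[
    W(w')\geq\sum_{w\in F}W(w)\,(P^k)_{w,w'}
    \xrightarrow[k\to\infty]{}\pi(w')\sum_{w\in F}W(w).
  \]
  Hence $Z\leq W(w')/\pi(w')<\infty$.
\end{proof}

\begin{exmp}
  If $\xi^t_k=(1-q_t)q_t^k$ with $0<q_t<1$, then each inversion whose
  heavier letter is $t$ has weight $q_t$, and
  $Z=\prod_{t<T}\prod_{m=1}^{n_t}(1-q_t^m)^{-1}$. When $n_1$ is finite
  and the $q_t$ are equal, this is the distribution that Knutson
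  \cite{Knutson} found for his backward chain.
\end{exmp}

%________________________________________________

\section{Open Problems}
\label{sec:open}

For a general passing rule, Theorem~\ref{thm:converse} lists the
possible product formulas, but it does not list the parameters that
lead to them. Our jugglers throw in a fixed order, and it would be
interesting to have a simple multispecies rule that is symmetric in
the jugglers and still has a product formula. When \eqref{eq:mean}
fails, we have not determined whether the infinite chains are null
recurrent or transient. Finally, nothing here bounds the mixing time
of the finite chains, and Lemma~\ref{lem:scan} may be a useful
starting point for this.

\begin{thebibliography}{99}

\bibitem{ABCLN}
A.~Ayyer, J.~Bouttier, S.~Corteel, S.~Linusson and F.~Nunzi.
Bumping sequences and multispecies juggling.
\emph{Adv. in Appl. Math.} 98 (2018), 100--126. arXiv:1504.02688.

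\bibitem{ABCN}
A.~Ayyer, J.~Bouttier, S.~Corteel and F.~Nunzi.
Multivariate juggling probabilities.
\emph{Electron. J. Probab.} 20 (2015), no.~5, 1--29.

\bibitem{AK}
A.~Ayyer and A.~Kuniba.
Multispecies inhomogeneous $t$-PushTASEP with general capacity.
arXiv:2602.17179.

\bibitem{AL}
A.~Ayyer and S.~Linusson.
Reverse juggling processes.
\emph{Random Structures Algorithms} 55 (2019), 56--72.

\bibitem{AMW}
A.~Ayyer, J.~Martin and L.~Williams.
The inhomogeneous $t$-PushTASEP and Macdonald polynomials.
arXiv:2403.10485.

\bibitem{BPS}
P.~Blasiak, K.~A.~Penson and A.~I.~Solomon.
The boson normal ordering problem and generalized Bell numbers.
\emph{Ann. Comb.} 7 (2003), 127--139.

\bibitem{BP}
A.~Bufetov and L.~Petrov.
Yang--Baxter field for spin Hall--Littlewood symmetric functions.
arXiv:1712.04584.

\bibitem{DR}
P.~Diaconis and A.~Ram.
Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke
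algebra techniques.
\emph{Michigan Math. J.} 48 (2000), 157--190.

\bibitem{ELV}
A.~Engstr\"om, L.~Leskel\"a and H.~Varpanen.
Geometric juggling with $q$-analogues.
\emph{Discrete Math.} 338 (2015), 1067--1074.

\bibitem{EH}
M.~R.~Evans and T.~Hanney.
Nonequilibrium statistical mechanics of the zero-range process and
related models.
\emph{J. Phys. A} 38 (2005), R195--R240.

\bibitem{FM}
P.~A.~Ferrari and J.~B.~Martin.
Stationary distributions of multi-type totally asymmetric exclusion
processes.
\emph{Ann. Probab.} 35 (2007), 807--832.

\bibitem{Knutson}
A.~Knutson.
Randomly juggling backwards.
arXiv:1601.06391.

\bibitem{LV}
L.~Leskel\"a and H.~Varpanen.
Juggler's exclusion process.
\emph{J. Appl. Probab.} 49 (2012), 266--279.

\bibitem{Macdonald}
I.~G.~Macdonald.
Schur functions: theme and variations.
\emph{S\'em. Lothar. Combin.} 28 (1992), 5--39.

\bibitem{PS}
L.~Petrov and A.~Saenz.
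Rewriting history in integrable stochastic particle systems.
arXiv:2212.01643.

\bibitem{Warrington}
G.~S.~Warrington.
Juggling probabilities.
\emph{Amer. Math. Monthly} 112 (2005), 105--118.

\end{thebibliography}

\end{document}
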